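\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}

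\begin{document}
\title[The borderline case for Mabuchi solitons]{Relative Ding Polystability and the Borderline Case for Mabuchi Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yao proved that a relatively Ding semistable Fano manifold has Mabuchi constant $\vartheta\leq1$, and that uniform stability forces $\vartheta<1$. We show, for all log Fano pairs, that $\vartheta\leq1$ is the exact difference between relative Ding stability and relative K-stability, and that relative Ding polystability is equivalent to the existence of a weak Mabuchi soliton. On a Fano $n$-fold it is also equivalent to the existence of an extremal metric with scalar curvature at most $n+1$. The borderline value $\vartheta=1$, which was expected not to occur for manifolds, is attained by a toric sixfold. Hence relative Ding polystability of a Fano manifold implies neither uniform stability nor the existence of a smooth Mabuchi soliton.
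\end{abstract}

\maketitle

\section{Introduction}

Mabuchi solitons \cite{Mab} are a substitute for K\"ahler-Einstein (KE) metrics on Fano manifolds whose Futaki invariant is not zero. Let $M$ be a Fano $n$-fold, $T\subset\Aut^{0}(M)$ a maximal torus with compact part $S$, and $Z$ the extremal vector field \cite{FM}. Fix an $S$-invariant K\"ahler form $\omega\in2\pi c_{1}(M)$ with normalized Ricci potential $h_{\omega}$. For an invariant K\"ahler form $\omega_{u}=\omega+\ddb u$, let $\theta_{Z}(u)$ be the Hamiltonian function of $Z$ with mean zero. The soliton equation is
\begin{equation}\label{eq:MS}
(1-\theta_{Z}(u))\,\omega_{u}^{n}=e^{h_{\omega}-u}\omega^{n}.
\end{equation}
The \emph{Mabuchi constant} $\vartheta(M)=\max_{M}\theta_{Z}(u)$ does not depend on $u$, and a smooth solution requires $\vartheta(M)<1$.

The algebraic counterpart of (\ref{eq:MS}) is relative Ding stability, or relative D-stability. The main theorem of Yao \cite{Yao} states that relative D-semistability implies $\vartheta(M)\leq1$, and that uniform relative D-stability with constant $\delta$ implies $\vartheta(M)\leq1-\delta$. Together with the work of Hisamoto \cite{HisMS} and Han-Li \cite{HL}, it identifies the existence of a Mabuchi soliton with \emph{uniform} relative D-stability. Later Apostolov-Lahdili-Nitta \cite{ALN} showed that a Mabuchi soliton exists if and only if $\vartheta(M)<1$ and $2\pi c_{1}(M)$ contains an extremal metric.

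These existence theorems need the weight $1-\theta_{Z}$ to be positive, so they leave two questions. Can a relatively D-polystable manifold have $\vartheta(M)=1$? If so, which metrics does polystability detect? The first question is raised in \cite{Yao}. Nitta-Saito-Yotsutani \cite{NSY} found no toric example of dimension at most four, and expected that no Fano manifold has $\vartheta=1$. Recently Murayama-Nitta \cite{MN} excluded this value for admissible manifolds over a projective space.

We answer both questions. The first theorem holds for log Fano pairs. A \emph{weak Mabuchi soliton} is a bounded plurisubharmonic (psh) solution of (\ref{eq:MS}) that is smooth on a Zariski open set, see Definition \ref{def:weak}. Stability is taken relative to a maximal torus.

\begin{theorem}[Main Theorem, see Sections \ref{sec:main} and \ref{sec:smooth}]\label{thm:main}
Let $(X,\Delta)$ be a log Fano pair of dimension $n$ with Mabuchi constant $\vartheta$.

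(1) It is relatively D-semistable if and only if it is relatively K-semistable and $\vartheta\leq1$.

(2) The following are equivalent:
\begin{itemize}
\item[(a)] it is relatively D-polystable;
\item[(b)] it is relatively K-polystable and $\vartheta\leq1$;
\item[(c)] it admits a weak Mabuchi soliton.
\end{itemize}

(3) It is uniformly relatively D-stable if and only if (a) holds and $\vartheta<1$.

(4) If $X=M$ is smooth and $\Delta=0$, then (a)--(c) are also equivalent to
\begin{itemize}
\item[(d)] $2\pi c_{1}(M)$ contains an extremal metric with scalar curvature $\leq n+1$.
\end{itemize}
In this case the singular set of any weak Mabuchi soliton is exactly $\{\theta_{Z}=1\}$.
\end{theorem}

The second theorem shows that ``weak'' cannot be removed from (c), and that the bound $\vartheta\leq1$ is optimal for polystable manifolds.

\begin{theorem}[The value $1$ is attained, see Section \ref{sec:ex}]\label{thm:ex}
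The toric Fano sixfold
\[
M_{1}=\PP_{\PP^{1}\times\PP^{4}}\bigl(\cO\oplus\cO(1,1)\bigr)
\]
has $\vartheta(M_{1})=1$. It is relatively D-polystable, it is not uniformly relatively D-stable, and it has no smooth Mabuchi soliton. The same holds for some toric Fano manifold in each dimension $n\geq6$, and for a Fano manifold $M_{a}$ of Picard number three and dimension $2a^{2}+5a-1$ for each $a\geq1$.
\end{theorem}

For $M_{1}$ the equality $\vartheta=1$ comes down to the identity
\[
\frac{d}{dx}\bigl[(1+x)(1-x)^{2}(5+x)^{5}\bigr]=-8x(1-x)\cdot(2+x)(5+x)^{4}.
\]
We do not know whether there are examples of dimension three, four or five.

We now describe the two main steps in the proof of Theorem \ref{thm:main}.

\subsubsection*{Raising the dimension by one}

A suitable multiple of the extremal action defines a bundle over $\PP^{1}$ whose fiber is a finite quotient of $X$. The weight $1-\theta_{Z}$ measures the size of its anticanonical class in the direction of the base. When $\vartheta=1$ the bundle is no longer Fano, but its anticanonical model is still a log Fano pair. The vanishing of the weight is thus traded for klt singularities, where the Yau-Tian-Donaldson correspondence is known \cite{LXZ}.

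\begin{theorem}[Reduction to KE metrics, see Sections \ref{sec:Y} and \ref{sec:main}]\label{thm:red}
Assume $\vartheta\leq1$. There is an $(n+1)$-dimensional log Fano pair $(Y,\Delta_{Y})$ that is K-semistable, is K-polystable, or has a weak KE metric exactly when $(X,\Delta)$ is relatively D-semistable, is relatively D-polystable, or has a weak Mabuchi soliton, respectively.
\end{theorem}

\subsubsection*{From weak solitons to extremal metrics}

When $\vartheta<1$, an extremal metric is obtained from the coercivity of the modified Ding functional. When $\vartheta=1$ this functional only controls a degenerate J-functional. We recover the coercivity of the modified K-energy by using its entropy term on the region where the weight is small.

\subsubsection*{Some related works}

When $\vartheta<1$ is assumed, the equivalences in Theorem \ref{thm:main} belong to the theory of positive weights \cite{HL,BLXZ,ALN}. The new content is the case $\vartheta=1$, and the necessity of $\vartheta\leq1$ for singular pairs. For toric varieties, Yao \cite{YaoT} proved that relative D-polystability amounts to $\vartheta\leq1$. He also obtained a partial coercivity and singular solitons when $\vartheta=1$, and gave orbifold examples. The test functions in Section \ref{sec:ineq} are those of the toric argument in \cite{YaoT,NSY}.

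Realizing a positive polynomial weight by a fibration is a known device, see \cite{KS,AJL}. Bundles over $\PP^{1}$ attached to a $\C^{*}$-action are used in \cite{Don,Yao} to compute weights. The metrics in Section \ref{sec:ex} follow the ansatz of Calabi and Koiso-Sakane \cite{KS}.

\subsubsection*{Organization}

Section \ref{sec:pre} collects definitions and known results. Section \ref{sec:ineq} extends Yao's inequality to pairs. Section \ref{sec:Y} constructs $(Y,\Delta_{Y})$, and Section \ref{sec:main} proves Theorem \ref{thm:red} and Theorem \ref{thm:main} (1)--(3). Section \ref{sec:smooth} proves part (4). Section \ref{sec:ex} contains the examples.

\subsubsection*{Conventions and notations}

A log Fano pair $(X,\Delta)$ is a projective klt pair over $\C$, with $\Delta$ an effective $\Q$-divisor, such that $L=-(K_{X}+\Delta)$ is ample. All groups act on $L$ by the canonical lifting. Metrics $\phi$ on $L$ are written additively, and $e^{-\phi}$ is the induced measure on $X$. The integer $m$ is always sufficiently divisible. Scalar curvature is normalized to have mean $n$ on $2\pi c_{1}(M)$. Projective bundles parametrize lines.

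\section{Preliminaries}\label{sec:pre}

\subsection{The Mabuchi constant and weak solitons}

Let $T\subset\Aut(X,\Delta)$ be a maximal torus, with compact part $S$ and lattice of one-parameter subgroups $N$. It acts on $R_{m}=H^{0}(X,mL)$ by $(\sigma.s)(p)=\sigma s(\sigma^{-1}p)$. Write $R=\bigoplus R_{m}=\bigoplus R_{m,\lambda}$ for the weight decomposition. The measures
\[
\frac{1}{\dim R_{m}}\sum_{\lambda}\dim R_{m,\lambda}\cdot\delta_{\lambda/m}
\]
converge to the Duistermaat-Heckman measure $\nu$. It is absolutely continuous, and its support is the moment polytope $P\subset N_{\mathbb{R}}^{\vee}$ \cite{Ok}. Its moments are rational by \cite[Theorem 3.1]{BHJ}. Hence there is a unique affine function $g$, with rational coefficients, such that
\begin{equation}\label{eq:g}
\int_{P}\ell g\,d\nu=\ell(0)\quad\text{for all affine functions }\ell.
\end{equation}
We set $\vartheta=1-\min_{P}g$. Since $g(0)=\int g^{2}d\nu>0$, there is $\zeta\in N_{\Q}$ with
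\[
g(x)=\tfrac{1}{2}g(0)\bigl(2+\langle\zeta,x\rangle\bigr).
\]
Put $d(m,\lambda)=2m+\langle\zeta,\lambda\rangle$. Then
\begin{equation}\label{eq:d}
\vartheta\leq1\iff d(m,\lambda)\geq0\text{ whenever }R_{m,\lambda}\neq0.
\end{equation}
When $\vartheta\leq1$, let $F\subsetneq X$ be the common zero set of all $R_{m,\lambda}$ with $d(m,\lambda)>0$. It is empty if $\vartheta<1$. It is fixed pointwise by $\zeta$, because in the embedding by $R_{m}$ it lies in a single weight space of $\zeta$.

Let $\phi$ be an $S$-invariant metric on $L$. Where $\phi$ is smooth, its moment map $\mu_{\phi}$ is defined by
\[
\langle\eta,\mu_{\phi}\rangle=\frac{d}{dt}\Big|_{t=0}\eta(e^{-t/2})^{*}\phi,\qquad\eta\in N.
\]

\begin{definition}\label{def:weak}
A \emph{weak Mabuchi soliton} is an $S$-invariant bounded psh metric $\phi$ on $L$ with the following property. On some nonempty $T$-invariant Zariski open subset of $X_{\mathrm{reg}}\setminus\supp\Delta$, it is smooth, has positive curvature, and satisfies
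\begin{equation}\label{eq:weak}
g(\mu_{\phi})(\ddb\phi)^{n}=Ce^{-\phi}
\end{equation}
for a constant $C>0$.
\end{definition}

For a Fano manifold these notions agree with those of the introduction. Let $\omega=\ddb\phi$ be K\"ahler and $V=\int\omega^{n}$. Then $\mu_{\phi}$ pushes $\omega^{n}/V$ forward to $\nu$. Since $\int e^{-\sigma^{*}\phi}$ does not depend on $\sigma\in T$, we have $\int\mu_{\phi}e^{h_{\omega}}\omega^{n}=0$. By \cite[Theorem 2.1]{Mab}, $1-\theta_{Z}$ is the $L^{2}$-projection of $e^{h_{\omega}}$ to the affine functions of $\mu_{\phi}$. So (\ref{eq:g}) gives $1-\theta_{Z}=g(\mu_{\phi})$.

Moreover $F=\{\theta_{Z}=1\}$ when $\vartheta\leq1$. For the Fubini-Study metric of a weight basis this is immediate. It follows for other metrics, because maximum points of $\theta_{Z}$ are fixed by $\zeta$, and at such points $\langle\zeta,\mu_{\phi}\rangle$ does not depend on $\phi$.

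\subsection{Test-configurations and relative stability}

We follow \cite{BHJ}. Test-configurations $(\cX,\cL)$ are normal, ample, $T$-equivariant and compactified over $\PP^{1}$. Let $\tau$ be the coordinate on the base. A test-configuration is determined by its Rees algebra
\[
\cA=\bigoplus_{m}H^{0}(\cX|_{\C},m\cL)=\bigoplus_{m,\lambda,j}\tau^{-j}\cF^{j}R_{m,\lambda}\subset R[\tau^{\pm1}].
\]
Conversely, every $T$-invariant filtration $\cF$ with a finitely generated normal Rees algebra comes from a test-configuration. The measures
\[
\frac{1}{\dim R_{m}}\sum_{\lambda,j}\dim\bigl(\cF^{j}R_{m,\lambda}/\cF^{j+1}R_{m,\lambda}\bigr)\,\delta_{(\lambda/m,\,j/m)}
\]
converge to a compactly supported measure $\nu_{\cX}$ in the variables $(x,y)\in P\times\mathbb{R}$. It has rational moments, and its first marginal is $\nu$.

Let $\Delta_{\cX}$ be the closure of $\Delta\times\C^{*}$. Let $B$ be the $\Q$-divisor supported on $\cX_{0}$ with $B\sim_{\Q}\cL+K_{\cX/\PP^{1}}+\Delta_{\cX}$. Then
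\[
L^{NA}=\lct(\cX,\Delta_{\cX}-B;\cX_{0})-1,\qquad D^{NA}=L^{NA}-\int y\,d\nu_{\cX}.
\]
The inner product of the structure action with the extremal action is $\int y(1-g(x))\,d\nu_{\cX}$. So the relative Berman-Ding invariant \cite{Yao} and the relative Donaldson-Futaki invariant \cite{Sz} are
\[
D_{Z}^{NA}=L^{NA}-\int yg(x)\,d\nu_{\cX},\qquad\DF_{Z}=\DF+\int y(1-g(x))\,d\nu_{\cX}.
\]
Twisting by $\rho\in N_{\mathbb{R}}$ replaces $y$ by $y+\langle\rho,x\rangle$. So the reduced J-functional is the first of the two quantities
\[
J_{T}^{NA}=\inf_{\ell}\int(\ell(x)-y)\,d\nu_{\cX},\qquad J_{Z}^{NA}=\inf_{\ell}\int(\ell(x)-y)g(x)\,d\nu_{\cX}.
\]
Here $\ell$ runs over the affine functions with $\ell(x)\geq y$ on $\supp\nu_{\cX}$. We use $J_{Z}^{NA}$ only when $\vartheta\leq1$.

We call $\cX$ \emph{weakly special} (resp.\ \emph{special}) if $B$ is a multiple of $\cX_{0}$ and $(\cX,\Delta_{\cX}+\cX_{0})$ is lc (resp.\ plt). Then $\cX_{0}$ is reduced (resp.\ integral). We use three standard facts, see \cite{Ber}, \cite[Section 7]{BHJ} and \cite{Fuj}.
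\begin{itemize}
\item[(F1)] $L^{NA}\leq\max_{\supp\nu_{\cX}}y$.
\item[(F2)] $\DF\geq D^{NA}$, with equality exactly when $\cX$ is weakly special.
\item[(F3)] The normalized base change $\cX^{(k)}$ along $\tau\mapsto\tau^{k}$ multiplies $y$ and $L^{NA}$ by $k$. Its central fiber is reduced when $k$ is sufficiently divisible.
\end{itemize}

A rational piecewise affine concave function $f$ on $P$ defines the filtration
\begin{equation}\label{eq:filt}
\cF^{j}R_{m}=\bigoplus_{mf(\lambda/m)\geq j}R_{m,\lambda}.
\end{equation}
Its Rees algebra is cut out of $R[\tau^{\pm1}]$ by finitely many rational linear inequalities on $(m,\lambda,j)$. Adding one variable for each inequality exhibits it as the ring of invariants of a torus acting on a polynomial ring over $R[\tau^{\pm1}]$. So it is finitely generated and normal, and defines a test-configuration $\cX_{f}$. The measure $\nu_{\cX_{f}}$ is the lift of $\nu$ to the graph of $f$. We call $\cX_{f}$ a \emph{rational product} if $f$ is affine, and a \emph{product} if in addition the linear part of $f$ lies in $N$. Thus a rational product becomes a product after a base change.

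\begin{definition}
The pair $(X,\Delta)$ is \emph{relatively D-semistable} if $D_{Z}^{NA}\geq0$ for all test-configurations. It is \emph{relatively D-polystable} if, in addition, equality holds only for rational products. It is \emph{uniformly relatively D-stable} if $D_{Z}^{NA}\geq\delta J_{T}^{NA}$ for some $\delta>0$.

It is \emph{relatively K-semistable} if $\DF_{Z}\geq0$ for all test-configurations, and \emph{relatively K-polystable} if, in addition, equality holds only for products.
\end{definition}

Rational products have to be allowed for $D_{Z}^{NA}$, since it vanishes on them by (F3). The next lemma does not use the maximality of $T$.

\begin{lemma}\label{lem:prod}
If $\nu_{\cX}$ is carried by the graph of an affine function $\ell$, then $\cX$ is a rational product. If moreover $\cX_{0}$ is reduced, then $\cX$ is a product.
\end{lemma}
\begin{proof}
The equations $\int(y-\ell(x))\ell'(x)\,d\nu_{\cX}=0$, for all affine $\ell'$, determine $\ell$. So $\ell$ is rational. Choose $k$ such that the linear part of $k\ell$ is integral. After twisting and translating $\cX^{(k)}$ by $-k\ell$, the distribution of $y$ is $\delta_{0}$. This test-configuration is trivial by \cite[Corollary B]{BHJ}, so $\cX^{(k)}=\cX_{k\ell}$. By normality, $\cF^{j}$ for $\cX$ equals $\cF^{kj}$ for $\cX^{(k)}$. Hence $\cX=\cX_{\ell}$.

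Suppose $0\neq s\in R_{m,\lambda}$ and $m\ell(\lambda/m)\notin\mathbb{Z}$. Then $\tau^{-\lfloor m\ell(\lambda/m)\rfloor}s$ is a nonzero nilpotent of $\cA/\tau\cA$. So if $\cX_{0}$ is reduced, the linear part of $\ell$ is integral on differences of weights of $R_{m}$. These differences generate $N^{\vee}$, because $T$ acts faithfully.
\end{proof}

\subsection{K\"ahler-Einstein metrics on log Fano pairs}

The following theorem gathers the results that we apply to the auxiliary pair.

\begin{theorem}\label{thm:KE}
Let $(Y,\Delta_{Y})$ be a log Fano pair. Let $G\subset\Aut(Y,\Delta_{Y})$ be a connected reductive subgroup containing a maximal torus. Let $G_{c}$ be a maximal compact subgroup of $G$, and $T_{G}$ the identity component of the center of $G$.

(1) \cite{LX,Zh} Suppose $\DF\geq0$ for all $G$-equivariant special test-configurations. Then the pair is K-semistable. If equality holds only for products, it is K-polystable.

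(2) \cite{Fuj} If the pair is K-semistable, then $D^{NA}\geq0$ for all test-configurations.

(3) \cite{Ber,LXZ,BBEGZ} The pair is K-polystable if and only if it has a weak KE metric. This metric can be chosen $G_{c}$-invariant. It has bounded potentials and is smooth and K\"ahler on $Y_{\mathrm{reg}}\setminus\supp\Delta_{Y}$.

(4) \cite{Li,HisT} If a weak KE metric exists, there are $\delta,C>0$ with the following properties. We have $D^{NA}\geq\delta J_{T_{G}}^{NA}$ on $G$-equivariant test-configurations. The Ding functional satisfies $D(\phi)\geq\delta\inf_{\sigma\in T_{G}}J(\sigma^{*}\phi)-C$ on $G_{c}$-invariant bounded psh metrics.
\end{theorem}

\section{Relative D-semistability of a pair implies $\vartheta\leq1$}\label{sec:ineq}

The proof in \cite{Yao} blows up a smooth fixed point. We use the filtrations (\ref{eq:filt}) instead. This needs no smoothness, and it also works for a torus that is not maximal.

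\begin{proposition}\label{prop:ineq}
Let $0\leq\delta\leq1$. If $D_{Z}^{NA}\geq\delta J_{T}^{NA}$ for all test-configurations of $(X,\Delta)$, then $\vartheta\leq1-\delta$.
\end{proposition}
\begin{proof}
We may assume $\vartheta>0$. Take a rational $c\in(1-\vartheta,1)$ and let $f=\min\{g-c,0\}$. Then $\int(-f)\,d\nu>0$, and (F1) gives
\[
D_{Z}^{NA}(\cX_{f})\leq\int(-f)g\,d\nu\leq c\int(-f)\,d\nu.
\]
Let $\bar{x}$ be the barycenter of $\nu$. Then $g(\bar{x})=1$, so $f(\bar{x})=0$. Every affine $\ell\geq f$ therefore has $\int\ell\,d\nu=\ell(\bar{x})\geq0$, and $\ell=0$ is allowed. Hence $J_{T}^{NA}(\cX_{f})=\int(-f)\,d\nu$, which forces $\delta\leq c$. Now let $c$ decrease to $1-\vartheta$.
\end{proof}

\section{A log Fano pair of dimension $n+1$}\label{sec:Y}

\subsection{A finite quotient}

We first make $\zeta$ integral. Let $\Gamma\subset S$ be the finite group such that $T'=T/\Gamma$ has lattice $N+\mathbb{Z}\zeta$. Let $q:X\to X'=X/\Gamma$ be the quotient, and define $\Delta'$ by $K_{X}+\Delta=q^{*}(K_{X'}+\Delta')$. Then $(X',\Delta')$ is a log Fano pair \cite[Proposition 5.20]{KM}, and $\supp\Delta'$ contains the branch divisor.

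\begin{lemma}\label{lem:quot}
(1) The torus $T'$ is maximal in $\Aut(X',\Delta')$.

(2) The assignment $\cX\mapsto\cX'=\cX/\Gamma$ maps onto the test-configurations of $X'$, and preserves $\nu_{\cX}$ and $L^{NA}$. In particular the two pairs have the same $\nu$, $g$ and $\vartheta$. If $\cX'$ is weakly special, so is $\cX^{(k)}$ for some $k$.

(3) Weak Mabuchi solitons of the two pairs correspond under $q^{*}$.
\end{lemma}
\begin{proof}
(1) Let $H\supset T'$ be a torus in $\Aut(X',\Delta')$. It preserves $U'=X'_{\mathrm{reg}}\setminus\supp\Delta'$. By purity, $U=q^{-1}(U')\to U'$ is an \'etale $\Gamma$-cover. The map $H\times U\to U'$, $(h,p)\mapsto h^{|\Gamma|}q(p)$, has trivial monodromy, so it lifts to an action of $H$ on $U$. This action extends to $X$, which is the normalization of $X'$ in $\C(U)$, and it preserves $\Delta$. Its image is a torus of dimension $\dim H$ containing $T$. So $\dim H=\dim T$.

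(2) Given $\cX'$, let $\cX$ be its normalization in $\C(X\times\PP^{1})$, with the pulled-back polarization. Then $\cX/\Gamma=\cX'$. We have
\[
K_{\cX}+\Delta_{\cX}-B+t\cX_{0}=q^{*}(K_{\cX'}+\Delta_{\cX'}-B'+t\cX'_{0}),
\]
so $L^{NA}$ is preserved by \cite[Proposition 5.20]{KM}.

The Rees algebra of $\cX'$ is $\cA^{\Gamma}$. Each character of $\Gamma$ is carried by a nonzero weight vector of $R$. Multiplication by this vector is injective, shifts $m$ and $\lambda$ by constants, and maps $\cF^{j}$ into $\cF^{j-C}$. Hence, for a general box $\Pi$ and a general real $t$, all characters of $\Gamma$ contribute asymptotically equal parts to $\sum_{\lambda\in m\Pi}\dim\cF^{\lceil mt\rceil}R_{m,\lambda}$. This gives $\nu_{\cX'}=\nu_{\cX}$.

Finally let $\cX'$ be weakly special, and take $k$ such that $\cX_{0}^{(k)}$ is reduced. Over $\C$, the finite map $\cX^{(k)}\to\cX'$ pulls $K_{\cX'}+\Delta_{\cX'}+\cX'_{0}$ back to $K_{\cX^{(k)}}+\Delta_{\cX^{(k)}}+\cX_{0}^{(k)}$. So $\cX^{(k)}$ is weakly special.

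(3) Since $\Gamma\subset S$, invariant bounded psh metrics descend to $X'$. Equation (\ref{eq:weak}) is unchanged where $q$ is \'etale.
\end{proof}

In the rest of this section we replace $(X,\Delta,T)$ by $(X',\Delta',T')$. Thus $\zeta\in N$.

\subsection{The bundle and its anticanonical model}

Consider the bundle
\[
\pi:W=\bigl((\C^{2}\setminus0)\times X\bigr)/\C^{*}\to\PP^{1},\qquad(z,p)\sim(tz,\zeta(t)p).
\]
It is locally trivial with fibers $W_{b}\cong X$. The group $SL_{2}\times T$ acts through the two factors. The divisor $\Delta$ and the bundle $L$ induce $\Delta_{W}$ and $L_{\zeta}$ on $W$. The pair $(W,\Delta_{W})$ is klt, and
\[
L_{W}:=-(K_{W}+\Delta_{W})=L_{\zeta}+\pi^{*}\cO(2).
\]
Since $\pi_{*}(mL_{W})=\bigoplus_{\lambda}R_{m,\lambda}\otimes\cO(d(m,\lambda))$, the section ring of $L_{W}$ is
\begin{equation}\label{eq:sharp}
R^{\sharp}=\bigoplus_{m,\lambda}R_{m,\lambda}\otimes\C[z_{0},z_{1}]_{d(m,\lambda)}.
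\end{equation}

Assume $\vartheta\leq1$. By (\ref{eq:d}), restriction to any fiber maps $R^{\sharp}$ onto $R$. So $L_{W}$ is semiample, and the morphism
\[
\psi:W\to Y:=\Proj R^{\sharp}
\]
embeds each $W_{b}$.

Let $s\in R_{m,\lambda}$ with $d=d(m,\lambda)>0$, and let $l$ be a nonzero linear form in $z$. The locus $\{s\otimes l^{d}\neq0\}\subset W$ is isomorphic to $\C\times\{s\neq0\}$, so it is affine. It is also the preimage of an affine open subset of $Y$. As $\psi_{*}\cO_{W}=\cO_{Y}$, the map $\psi$ is an isomorphism there. Therefore \emph{$\psi$ is an isomorphism outside $\PP^{1}\times F$}.

Set $\Delta_{Y}=\psi_{*}\Delta_{W}$. Then $K_{W}+\Delta_{W}=\psi^{*}(K_{Y}+\Delta_{Y})$, so $(Y,\Delta_{Y})$ is a log Fano pair. Let $G$ be the image of $SL_{2}\times T$ in its automorphism group. Then $T_{G}=T$.

\begin{lemma}\label{lem:max}
The group $G$ contains a maximal torus of $\Aut(Y,\Delta_{Y})$.
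\end{lemma}
\begin{proof}
Let $H\supset T$ be a torus in $\Aut(Y,\Delta_{Y})$. It suffices to show $\dim H\leq\dim T+1$. Let $D_{b}=\psi(W_{b})$. These are linearly equivalent prime divisors.

A $\psi$-exceptional divisor lies in $\PP^{1}\times F$. So $\zeta$ fixes it pointwise and acts nontrivially on its normal line at a general point. Hence a nonzero $T$-invariant rational function has order zero along it. It follows that
\[
H^{0}(Y,D_{b})^{T}=H^{0}(W,W_{b})=H^{0}(\PP^{1},\cO(b)).
\]
The pencil $\{D_{b}\}$ is therefore a connected component of the $T$-fixed locus in the complete linear system $|D_{b}|$. The torus $H$ acts on this linear system and commutes with $T$. So it preserves the pencil.

Let $H_{0}\supset T$ be the identity component of the kernel of this action on $\PP^{1}$. Then $\dim H\leq\dim H_{0}+1$, and $H_{0}$ acts faithfully on a general $D_{b}\cong X$. It preserves every summand of (\ref{eq:sharp}), hence it preserves $F$. It also preserves $\supp\Delta\setminus F$, since it preserves $\Delta_{Y}$. Being connected, it preserves each component of $\Delta$. By the maximality of $T$, we get $H_{0}=T$.
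\end{proof}

\subsection{Comparison of test-configurations}

For a $G$-equivariant test-configuration $\cY$ of $Y$, we take $\nu_{\cY}$ and $J_{T}^{NA}(\cY)$ with respect to $T$.

\begin{proposition}\label{prop:tc}
Assume $\vartheta\leq1$. There is a map $\cX\mapsto\cY$ from the test-configurations of $(X,\Delta)$ onto the $G$-equivariant test-configurations of $(Y,\Delta_{Y})$, such that
\[
\nu_{\cY}=g(x)\,\nu_{\cX},\qquad D^{NA}(\cY)=D_{Z}^{NA}(\cX),\qquad J_{T}^{NA}(\cY)=J_{Z}^{NA}(\cX).
\]
If $\cY$ is special, then $\cX$ is weakly special.
\end{proposition}
\begin{proof}
Apply the bundle construction to the fiberwise action of $\zeta$ on $\cX$. We obtain $\cW$ with the $\Q$-line bundle $\cL_{\cW}=\cL_{\zeta}+\pi^{*}\cO(2)$. Its section algebra over $\{\tau\neq\infty\}$ is
\[
\cA^{\sharp}=\bigoplus_{m,\lambda}\cA_{m,\lambda}\otimes\C[z_{0},z_{1}]_{d(m,\lambda)}.
\]
As before, $\cL_{\cW}$ is semiample over the $\tau$-line. Let $\Psi:\cW\to\cY$ be its relative ample model. It is birational, and $\cY$ is a $G$-equivariant test-configuration of $Y$ with Rees algebra $\cA^{\sharp}$.

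Passing from $\cA$ to $\cA^{\sharp}$ multiplies each multiplicity by $d(m,\lambda)+1$. Since $\int g\,d\nu=1$, we get $\nu_{\cY}=g\nu_{\cX}$. The set $\{g=0\}$ is $\nu$-null, so the two measures have the same support. This proves the formula for $J_{T}^{NA}(\cY)$.

The equivalence $B\sim_{\Q}\cL+K_{\cX/\PP^{1}}+\Delta_{\cX}$ is $T$-equivariant, because $L$ has the canonical lifting. So the divisor $B_{\cW}$ induced by $B$ satisfies $B_{\cW}\sim_{\Q}\cL_{\cW}+K_{\cW/\PP^{1}}+\Delta_{\cW}$, where $\PP^{1}$ is the $\tau$-line. Hence $B_{\cY}=\Psi_{*}B_{\cW}$, and
\[
K_{\cW}+\Delta_{\cW}-B_{\cW}=\Psi^{*}(K_{\cY}+\Delta_{\cY}-B_{\cY}).
\]
The threshold defining $L^{NA}(\cY)$ can thus be computed on $\cW$, which is locally $\C\times\cX$. So $L^{NA}(\cY)=L^{NA}(\cX)$, and the formula for $D^{NA}(\cY)$ follows.

Conversely, let $\cB\subset R^{\sharp}[\tau^{\pm1}]$ be the Rees algebra of a $G$-equivariant test-configuration. The $SL_{2}$-modules $\C[z_{0},z_{1}]_{d}$ are irreducible. By Schur's lemma, $\cB=\cA^{\sharp}$ for a graded subspace $\cA\subset R[\tau^{\pm1}]$. This subspace is the image of $\cB$ under evaluation at $z=(1,0)$, so it is a finitely generated algebra. It is also isomorphic to $\bigoplus\cA_{m,\lambda}z_{0}^{d(m,\lambda)}$, the ring of invariants of $\cB$ under a maximal unipotent subgroup of $SL_{2}$. So it is normal, and it is the Rees algebra of some $\cX$.

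Suppose $\cY$ is special. Then $\cA/\tau\cA$ is a subring of the domain $\cB/\tau\cB$, so $\cX_{0}$ is integral. Thus $B=e\cX_{0}$ and $B_{\cY}=e\cY_{0}$ for some $e\in\Q$. The equality $L^{NA}(\cX)=L^{NA}(\cY)=e$ then says that $\lct(\cX,\Delta_{\cX};\cX_{0})=1$.
\end{proof}

\subsection{Comparison of metrics}

For an $S$-invariant metric $\phi$ on $L$, the formula
\[
\phi^{\sharp}(z,\cdot)=\zeta(|z|^{-1})^{*}\phi+2\log|z|^{2}
\]
defines an $SU(2)\times S$-invariant metric on $L_{W}$. Every invariant metric arises in this way from its restriction to the fiber over $[1:0]$. Boundedness, and smoothness on $T$-invariant open sets, are preserved in both directions.

In the chart $z=(1,w)$, where $\phi$ is smooth, we have
\[
\phi^{\sharp}=\phi+\bigl(2+\langle\zeta,\mu_{\phi}\rangle\bigr)|w|^{2}+O(|w|^{4}).
\]
So along $w=0$,
\begin{equation}\label{eq:curv}
\ddb\phi^{\sharp}=\ddb\phi+\frac{2g(\mu_{\phi})}{g(0)}\,i\,dw\wedge d\bar{w},\qquad e^{-\phi^{\sharp}}=e^{-\phi}\wedge i\,dw\wedge d\bar{w}.
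\end{equation}
By $SU(2)$-invariance, these formulas describe $\phi^{\sharp}$ along every fiber.

\begin{proposition}\label{prop:met}
The pair $(X,\Delta)$ has a weak Mabuchi soliton if and only if $\vartheta\leq1$ and $(Y,\Delta_{Y})$ has a weak KE metric.
\end{proposition}
\begin{proof}
Let $\phi$ be a weak soliton and $U$ the open set in Definition \ref{def:weak}. By (\ref{eq:weak}), $\langle\zeta,\mu_{\phi}\rangle>-2$ on $U$. Given $0\neq s\in R_{m,\lambda}$, choose $p\in U$ with $s(p)\neq0$, and let
\[
\chi(t)=\bigl(\zeta(e^{-t/2})^{*}\phi-\phi\bigr)(p).
\]
Then $\chi'>-2$, so $\chi(t)\leq-2t$ for $t\leq0$. Since $|s|^{2}e^{-m\phi}$ is bounded along the orbit of $p$, we also have $m\chi(t)\geq t\langle\zeta,\lambda\rangle-C$. Letting $t\to-\infty$ gives $d(m,\lambda)\geq0$. Thus $\vartheta\leq1$.

By (\ref{eq:curv}), $\phi^{\sharp}$ is a smooth KE metric on a Zariski open subset of $Y$. It is bounded, so it extends to a bounded psh metric on the normal variety $Y$. Neither side of the KE equation charges proper subvarieties. So the extension is a weak KE metric.

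Conversely, take an $SU(2)\times S$-invariant weak KE metric by Theorem \ref{thm:KE} (3). Its pullback to $W$ is $\phi^{\sharp}$, where $\phi$ is its restriction to a fiber. The metric $\phi$ is bounded and psh. By (\ref{eq:curv}) it is K\"ahler and satisfies (\ref{eq:weak}) on $X_{\mathrm{reg}}\setminus(\supp\Delta\cup F)$.
\end{proof}

\section{Relative D-polystability is equivalent to the existence of weak solitons}\label{sec:main}

We return to an arbitrary pair $(X,\Delta)$. When $\vartheta\leq1$, let $(Y,\Delta_{Y})$ be the pair built from its quotient $X'$. By Lemma \ref{lem:quot}, the identities of Proposition \ref{prop:tc} hold for the composite map $\cX\mapsto\cX'\mapsto\cY$, and Proposition \ref{prop:met} holds for $(X,\Delta)$. By Lemma \ref{lem:max}, Theorem \ref{thm:KE} applies to $G$.

\begin{proof}[Proof of Theorem \ref{thm:red} and Theorem \ref{thm:main} (1)--(3)]
Suppose $\vartheta\leq1$, and let $\cY$ be a $G$-equivariant special test-configuration. By Proposition \ref{prop:tc} and Lemma \ref{lem:quot}, it comes from some $\cX$ such that $\cX^{(k)}$ is weakly special for some $k$. Then (F2) and (F3) give
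\begin{equation}\label{eq:DF}
k\DF(\cY)=kD^{NA}(\cY)=D_{Z}^{NA}(\cX^{(k)})=\DF_{Z}(\cX^{(k)}).
\end{equation}

\emph{Semistability.} Relative D-semistability implies $\vartheta\leq1$ by Proposition \ref{prop:ineq}, and relative K-semistability by (F2). These two conditions imply that $(Y,\Delta_{Y})$ is K-semistable, by (\ref{eq:DF}) and Theorem \ref{thm:KE} (1). This in turn gives $D_{Z}^{NA}(\cX)=D^{NA}(\cY)\geq0$ for all $\cX$, by Theorem \ref{thm:KE} (2).

\emph{Polystability.} Consider two more conditions:
\begin{itemize}
\item[(y)] $\vartheta\leq1$ and $(Y,\Delta_{Y})$ is K-polystable;
\item[(z)] $\vartheta\leq1$ and $D_{Z}^{NA}\geq\delta J_{Z}^{NA}$ for some $\delta>0$.
\end{itemize}

(a)$\Rightarrow$(b). By the semistable case, only the equality case needs proof. If $\DF_{Z}(\cX)=0$, then $D_{Z}^{NA}(\cX)=\DF_{Z}(\cX)=0$. So $\cX$ is a rational product, and its central fiber is reduced by (F2). It is a product by Lemma \ref{lem:prod}.

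(b)$\Rightarrow$(y). Let $\cY$ be special and $G$-equivariant. By (\ref{eq:DF}), $\DF(\cY)\geq0$. If equality holds, then $\cX^{(k)}$ is a product. So $\nu_{\cY}=g\nu_{\cX}$ is carried by the graph of an affine function, and $\cY$ is a product by Lemma \ref{lem:prod}. Now apply Theorem \ref{thm:KE} (1).

(y)$\Rightarrow$(z). This follows from Theorem \ref{thm:KE} (3), (4) and Proposition \ref{prop:tc}.

(z)$\Rightarrow$(a). If $D_{Z}^{NA}(\cX)=0$, then $J_{Z}^{NA}(\cX)=0$. So $y$ is a limit of affine functions of $x$ in $L^{1}(g\nu_{\cX})$. These form a finite-dimensional space, and $g>0$ almost everywhere for $\nu_{\cX}$. Hence $\nu_{\cX}$ is carried by the graph of an affine function, and Lemma \ref{lem:prod} applies.

(y)$\Leftrightarrow$(c). This follows from Proposition \ref{prop:met} and Theorem \ref{thm:KE} (3).

\emph{Uniform stability.} It implies $\vartheta<1$ by Proposition \ref{prop:ineq}. When $\vartheta<1$, we have
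\[
(1-\vartheta)J_{T}^{NA}\leq J_{Z}^{NA}\leq(\max_{P}g)J_{T}^{NA},
\]
so uniform stability is then equivalent to (z).
\end{proof}

\begin{remark}
Condition (z) shows that relative D-polystability is always uniform with respect to the degenerate functional $J_{Z}^{NA}$.
\end{remark}

\section{Regularity and extremal metrics}\label{sec:smooth}

In this section $M$ is a Fano manifold, and $\omega=\ddb\phi_{0}$ is an $S$-invariant K\"ahler form. The two propositions below prove Theorem \ref{thm:main} (4).

\subsection{The singular set of a weak soliton}

\begin{proposition}
A weak Mabuchi soliton $\phi$ on $M$ is smooth and K\"ahler on $M\setminus F$. It is not $C^{2}$ near any point of $F$.
\end{proposition}
\begin{proof}
We have $\vartheta\leq1$ by Theorem \ref{thm:main} (2). To avoid quotient singularities, choose $k\geq1$ with $k\zeta\in N$. Form the bundle $W_{k}$ from $M$ itself and the action $k\zeta$, with the line bundle $L_{k\zeta}+\pi^{*}\cO(2k)$. It is a projective manifold. Define $\phi^{\sharp}$ with $(k\zeta,2k)$ in place of $(\zeta,2)$. Then the curvature formula in (\ref{eq:curv}) holds with its last term multiplied by $k$.

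So $\Omega_{0}=\ddb\phi_{0}^{\sharp}$ is semipositive, and it is K\"ahler outside $\PP^{1}\times F$. In particular its class is big, and its ample locus contains the complement of $\PP^{1}\times F$. The function $\phi^{\sharp}-\phi_{0}^{\sharp}$ extends from a Zariski open set to a bounded $\Omega_{0}$-psh function $v$. It satisfies
\[
(\Omega_{0}+\ddb v)^{n+1}=e^{-v}dV
\]
for a smooth positive volume form $dV$.

We use \cite[Theorem B.1]{BBEGZ}: if a bounded potential for a semipositive big form has Monge-Amp\`ere measure $e^{\psi^{+}-\psi^{-}}dV$, with $\psi^{\pm}$ quasi-psh and $e^{-\psi^{-}}\in L^{p}$ for some $p>1$, then its Laplacian is locally $O(e^{-\psi^{-}})$ on the ample locus. So $v$ has locally bounded Laplacian outside $\PP^{1}\times F$. The right-hand side is then positive and H\"older continuous there. The $C^{2,\alpha}$ estimate of \cite{Wang} and Schauder theory show that $v$ is smooth there and that $\Omega_{0}+\ddb v>0$. Restricting to a fiber proves the first claim.

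If $\phi$ were $C^{2}$ near $p\in F$, then (\ref{eq:weak}) would hold at $p$ by continuity. But $p$ is fixed by $\zeta$, so $g(\mu_{\phi}(p))=g(\mu_{\phi_{0}}(p))=0$. This is a contradiction.
\end{proof}

\subsection{Coercivity of the modified K-energy}

\begin{proposition}
For a Fano manifold, (d) is equivalent to (a)--(c).
\end{proposition}
\begin{proof}
By Calabi's theorem, an extremal metric can be taken $S$-invariant. Its scalar curvature is then $n+\theta_{Z}$, with maximum $n+\vartheta$. Its existence implies relative K-polystability by Stoppa-Sz\'ekelyhidi \cite{SS}. So (d) implies (b).

Now assume (a)--(c). Let $u$ be an $S$-invariant K\"ahler potential with $\sup u=0$, and write $\mu_{u}=\mu_{\phi_{0}+u}$. Let $\sigma.u$ be the potential of $\sigma^{*}\omega_{u}$ with supremum zero. Put
\[
\rho_{0}=e^{h_{\omega}}\omega^{n}/V,\qquad\MA(u)=\omega_{u}^{n}/V=f\rho_{0}.
\]
Let $E_{Z}$ be the primitive of the one-form $g(\mu_{u})\MA(u)$ with $E_{Z}(0)=0$, and set
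\[
\Ent(u)=\int f\log f\,\rho_{0},\qquad I(u)=\int(-u)\MA(u),\qquad J_{Z}(u)=-E_{Z}(u)\geq0.
\]
Up to additive constants, the modified K-energy and Ding functional are
\[
M_{Z}=\Ent-I+J_{Z},\qquad D_{Z}=J_{Z}-\log\int e^{-u}\rho_{0},
\]
see \cite[Section 5]{Yao}. Jensen's inequality gives $M_{Z}\geq D_{Z}$, and $M_{Z}$ is $T$-invariant. By Chen-Cheng \cite{CC} and He \cite{He} (see \cite[Section 5]{Jub} for the formulation with a maximal torus), an extremal metric exists provided
\begin{equation}\label{eq:coer}
M_{Z}(u)\geq\delta'\inf_{\sigma\in T}J(\sigma.u)-C
\end{equation}
for some $\delta'>0$, where $J$ is Aubin's functional. We prove this in two steps. The constants $C$ do not depend on $u$.

\textbf{Step 1}: control of $J_{Z}$.

By (\ref{eq:curv}), $(\phi_{0}+u)^{\sharp}$ is an invariant bounded psh metric on $Y$. Let $u^{\sharp}$ be its potential with respect to $\phi_{0}^{\sharp}$. On invariant functions, the probability measure $\MA(u^{\sharp})$ acts as $g(\mu_{u})\MA(u)$. Integrating along the path $tu$ shows that the Monge-Amp\`ere energy of $u^{\sharp}$ is $E(u^{\sharp})=E_{Z}(u)$. So the Ding functional of $u^{\sharp}$ is $D_{Z}(u)$ up to a constant. Since $\sup u^{\sharp}=0$, we have $J(u^{\sharp})\geq J_{Z}(u)-C$. Theorem \ref{thm:KE} (4) now gives
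\begin{equation}\label{eq:step1}
M_{Z}(u)\geq\delta\inf_{\sigma\in T}J_{Z}(\sigma.u)-C.
\end{equation}
Moreover, $-E(u^{\sharp})$ is the mean of $n+2$ nonnegative mixed integrals, one of which is $\int(-u^{\sharp})\MA(u^{\sharp})$. Hence
\begin{equation}\label{eq:IZ}
\int(-u)\,g(\mu_{u})\MA(u)\leq(n+2)J_{Z}(u).
\end{equation}

\textbf{Step 2}: the region where the weight is small.

Recall that $J(u)\leq-E(u)\leq I(u)$. The Moser-Trudinger inequality of Berman-Berndtsson \cite{BB} gives constants $C_{1},C_{2}>0$ with
\[
\log\int e^{-4u}\rho_{0}\leq-C_{1}E(u)+C_{2}\leq C_{1}I(u)+C_{2}.
\]
Since $\nu\{g=0\}=0$, we can fix $r>0$ such that $\varepsilon:=\nu\{g<r\}\leq2/C_{1}$. For every $u$, the set $U=\{g(\mu_{u})<r\}$ has $\MA(u)$-measure $\varepsilon$. If $\varepsilon>0$, Jensen's inequality for $\varepsilon^{-1}\MA(u)|_{U}$ gives
\[
\frac{1}{\varepsilon}\int_{U}(-4u-\log f)\MA(u)\leq\log\Bigl(\frac{1}{\varepsilon}\int_{U}e^{-4u}\rho_{0}\Bigr).
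\]
Using $f\log f\geq-1/e$ on $M\setminus U$, we obtain
\[
4\int_{U}(-u)\MA(u)\leq\Ent(u)+2I(u)+C.
\]
This also holds if $\varepsilon=0$. By (\ref{eq:IZ}), the integral of $-u$ over $M\setminus U$ is at most $(n+2)J_{Z}(u)/r$. Adding the two parts gives $\Ent\geq2I-CJ_{Z}-C$. Therefore
\begin{equation}\label{eq:step2}
M_{Z}(u)\geq J(u)-CJ_{Z}(u)-C.
\end{equation}

By (\ref{eq:step1}) we can choose $\sigma\in T$ with $\delta J_{Z}(\sigma.u)\leq M_{Z}(u)+C$. Applying (\ref{eq:step2}) to $\sigma.u$ proves (\ref{eq:coer}). The resulting extremal metric satisfies (d), because $\vartheta\leq1$.
\end{proof}

\section{Fano manifolds with $\vartheta=1$}\label{sec:ex}

\subsection{The manifolds $M_{a}$}

Fix an integer $a\geq1$ and let $c=a(2a+3)$. On $\PP^{a}\times\PP^{c-1}$ take the rank $a$ bundle $\cE=\Omega_{\PP^{a}}^{1}(1)\boxtimes\cO(-1)$, and set
\[
M_{a}=\PP(\cE\oplus\cO).
\]
It has Picard number three and dimension $n=2a^{2}+5a-1$. For $a=1$ we have $\cE=\cO(-1,-1)$, which gives the sixfold of Theorem \ref{thm:ex}.

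Let $\xi$ be the dual of the tautological line bundle. It is relatively ample, and it is globally generated because $\cE^{*}$ is. Since $\det\cE=\cO(-1,-a)$,
\[
-K_{M_{a}}=(a+1)\xi+\cO(a,c-a).
\]
So $M_{a}$ is Fano.

Let $\eta(t)$ be multiplication by $t^{-1}$ on $\cE$. Let $T$ be generated by $\eta$ and the diagonal torus of $SL_{a+1}\times SL_{c}$. This torus is maximal. Indeed, $\Aut^{0}(M_{a})$ acts on the base by Blanchard's lemma. A torus acting trivially on the base splits $\cE\oplus\cO$ into weight subbundles. Since $\cE$ is indecomposable there are at most two of them, so that torus has dimension at most one.

Write $Q=\PP(\cE)=\mathrm{Fl}\times\PP^{c-1}$, where $\mathrm{Fl}\subset\PP^{a}\times(\PP^{a})^{*}$ is the incidence divisor of bidegree $(1,1)$. Then $-K_{Q}=\cO(a,a,c)$, and the dual tautological bundle of $Q$ is $A=\cO(0,1,1)$. The top self-intersection of $\cO(\alpha,\beta)$ on $\mathrm{Fl}$ is a constant times $(\alpha\beta)^{a-1}(\alpha+\beta)$. So $(-K_{Q}+xA)^{n-1}$ is a positive multiple of
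\[
p(x)=(a+x)^{a-1}(2a+x)(c+x)^{c-1}.
\]

\begin{lemma}\label{lem:id}
The polynomial $\Phi(x)=(a+x)^{a}(1-x)^{2}(c+x)^{c}$ satisfies
\[
\Phi'(x)=-2(a+1)^{2}\,x(1-x)\,p(x).
\]
\end{lemma}
\begin{proof}
The quotient of $\Phi'$ by $(a+x)^{a-1}(1-x)(c+x)^{c-1}$ is
\begin{multline*}
a(1-x)(c+x)-2(a+x)(c+x)+c(a+x)(1-x)\\
=-x\bigl[a+(2a+1)c+(a+2+c)x\bigr].
\end{multline*}
For $c=a(2a+3)$ we have $a+2+c=2(a+1)^{2}$ and $a+(2a+1)c=4a(a+1)^{2}$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $x$ denote the linear function $\langle\eta,\cdot\rangle$ on $P$. Then $g$ is a positive multiple of $1-x$, and $\vartheta(M_{a})=1$.
\end{proposition}
\begin{proof}
Decompose $H^{0}(M_{a},-mK_{M_{a}})$ by the degree $j\in[0,(a+1)m]$ along the fibers of $\cE$. The part of degree $j$ has canonical $\eta$-weight $\lambda=j-am$, and it equals $H^{0}(Q,-mK_{Q}+\lambda A)$. So $x$ ranges over $[-a,1]$, and its distribution under $\nu$ is a multiple of $p(x)\,dx$. Since $\Phi(-a)=\Phi(1)=0$, Lemma \ref{lem:id} gives
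\[
\int x(1-x)\,d\nu=0.
\]
Each $\eta$-weight space is a representation of the semisimple group $SL_{a+1}\times SL_{c}$, so the weights of the diagonal torus on it sum to zero. Hence $\int\ell\,(1-x)\,d\nu=0$ for every linear function $\ell$ on $P$. By (\ref{eq:g}), $g$ is a positive multiple of $1-x$. Its minimum on $P$ is $0$.
\end{proof}

\subsection{An explicit weak soliton}

Give $\cE$ an $SU(a+1)\times SU(c)$-invariant Hermitian metric. Let $s=\log|\cdot|^{2}$ on the complement $U\subset M_{a}$ of the zero section in $\cE$. Then $\ddb s$ is the pullback of the invariant form $\omega_{A}\in2\pi c_{1}(A)$. Let $\omega_{Q}\in2\pi c_{1}(Q)$ be the invariant KE form. The volume form
\[
\Omega=\omega_{Q}^{n-1}\wedge i\partial s\wedge\bar{\partial}s
\]
on $U$ is $T$-invariant and has Ricci form $\omega_{Q}$.

Define $x(s)\in(-a,1)$, a function $f(s)$, and a metric $\phi$ on $-K_{U}$ by
\begin{equation}\label{eq:explicit}
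e^{s}=\frac{(a+x)(c+x)}{(1-x)^{2}},\qquad e^{-f}=\Phi(x),\qquad e^{-\phi}=e^{-f(s)}\Omega.
\end{equation}

\begin{proposition}\label{prop:explicit}
The metric $\phi$ extends to a weak Mabuchi soliton on $M_{a}$.
\end{proposition}
\begin{proof}
Partial fractions give
\[
\frac{ds}{dx}=\frac{1}{a+x}+\frac{2}{1-x}+\frac{1}{c+x}=-\frac{\Phi'(x)}{x\Phi(x)}.
\]
So $x\mapsto s$ is an increasing diffeomorphism from $(-a,1)$ onto $\mathbb{R}$, and $f'(s)=x$. In particular $\langle\eta,\mu_{\phi}\rangle=x$. By Lemma \ref{lem:id},
\[
2(a+1)^{2}(1-x)\,p(x)\,f''(s)=e^{-f}.
\]
The curvature
\[
\ddb\phi=\omega_{Q}+x\,\omega_{A}+f''\,i\partial s\wedge\bar{\partial}s
\]
is positive. By the homogeneity of $Q$, its top power is a constant times $p(x)f''\Omega$. So (\ref{eq:weak}) holds on $U$, by Proposition \ref{prop:one}.

The form $e^{as}(1+e^{s})^{-a-1}\Omega$ extends to a smooth positive volume form on $M_{a}$, since it is the Fubini-Study volume form along the fibers. Relative to it, $\phi$ has potential $f+as-(a+1)\log(1+e^{s})$. By (\ref{eq:explicit}), $f=-as+O(1)$ as $s\to-\infty$, and $f=s+O(1)$ as $s\to+\infty$. So this potential is bounded, and $\phi$ extends to a bounded psh metric.
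\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Propositions \ref{prop:one} and \ref{prop:explicit}, $M_{a}$ has $\vartheta=1$ and carries a weak Mabuchi soliton. It is relatively D-polystable by Theorem \ref{thm:main} (2). It is not uniformly stable by Proposition \ref{prop:ineq}, and (\ref{eq:MS}) has no smooth solution because $\vartheta=1$.

The toric manifold $M_{1}\times\PP^{k}$ has the same function $g$, because the Duistermaat-Heckman measure of $\PP^{k}$ has barycenter zero. The product of $\phi$ with the Fubini-Study metric is a weak soliton on it. So the same conclusions hold in every dimension $6+k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJL}Apostolov, V., Jubert, S., Lahdili, A.: Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki metrics. Geom. Topol. \textbf{27}(8), 3229-3302 (2023)

\bibitem{ALN}Apostolov, V., Lahdili, A., Nitta, Y.: Mabuchi K\"ahler solitons versus extremal K\"ahler metrics and beyond. arXiv:2407.01871

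\bibitem{Ber}Berman, R.: K-polystability of Q-Fano varieties admitting K\"ahler-Einstein metrics. Invent. Math. \textbf{203}(3), 973-1025 (2016)

\bibitem{BB}Berman, R., Berndtsson, B.: Moser-Trudinger type inequalities for complex Monge-Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''. arXiv:1109.1263

\bibitem{BBEGZ}Berman, R., Boucksom, S., Eyssidieux, P., Guedj, V., Zeriahi, A.: K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties. J. Reine Angew. Math. \textbf{751}, 27-89 (2019)

\bibitem{BLXZ}Blum, H., Liu, Y., Xu, C., Zhuang, Z.: The existence of the K\"ahler-Ricci soliton degeneration. Forum Math. Pi \textbf{11}, e9 (2023)

\bibitem{BHJ}Boucksom, S., Hisamoto, T., Jonsson, M.: Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs. Ann. Inst. Fourier \textbf{67}(2), 743-841 (2017)

\bibitem{CC}Chen, X., Cheng, J.: On the constant scalar curvature K\"ahler metrics, general automorphism group. arXiv:1801.05907

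\bibitem{Don}Donaldson, S.: Lower bounds on the Calabi functional. J. Differential Geom. \textbf{70}(3), 453-472 (2005)

\bibitem{Fuj}Fujita, K.: A valuative criterion for uniform K-stability of Q-Fano varieties. J. Reine Angew. Math. \textbf{751}, 309-338 (2019)

\bibitem{FM}Futaki, A., Mabuchi, T.: Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes. Math. Ann. \textbf{301}, 199-210 (1995)

\bibitem{HL}Han, J., Li, C.: On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations. Comm. Pure Appl. Math. \textbf{76}(9), 1793-1867 (2023)

\bibitem{He}He, W.: On Calabi's extremal metric and properness. Trans. Amer. Math. Soc. \textbf{372}(8), 5595-5619 (2019)

\bibitem{HisT}Hisamoto, T.: Stability and coercivity for toric polarizations. arXiv:1610.07998

\bibitem{HisMS}Hisamoto, T.: Mabuchi's soliton metric and relative D-stability. arXiv:1905.05948

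\bibitem{Jub}Jubert, S.: A Yau-Tian-Donaldson correspondence on a class of toric fibrations. arXiv:2108.12297

\bibitem{KS}Koiso, N., Sakane, Y.: Non-homogeneous K\"ahler-Einstein metrics on compact complex manifolds. Lecture Notes in Math. \textbf{1201}, 165-179. Springer, Berlin (1986)

\bibitem{KM}Koll\'ar, J., Mori, S.: Birational geometry of algebraic varieties. Cambridge University Press (1998)

\bibitem{Li}Li, C.: G-uniform stability and K\"ahler-Einstein metrics on Fano varieties. Invent. Math. \textbf{227}, 661-744 (2022)

\bibitem{LX}Li, C., Xu, C.: Special test configuration and K-stability of Fano varieties. Ann. of Math. \textbf{180}(1), 197-232 (2014)

\bibitem{LXZ}Liu, Y., Xu, C., Zhuang, Z.: Finite generation for valuations computing stability thresholds and applications to K-stability. Ann. of Math. \textbf{196}(2), 507-566 (2022)

\bibitem{Mab}Mabuchi, T.: K\"ahler-Einstein metrics for manifolds with nonvanishing Futaki character. Tohoku Math. J. \textbf{53}(2), 171-182 (2001)

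\bibitem{MN}Murayama, S., Nitta, Y.: Mabuchi solitons and Mabuchi constants on Fano admissible manifolds. arXiv:2604.23261

\bibitem{NSY}Nitta, Y., Saito, S., Yotsutani, N.: Relative Ding and K-stability of toric Fano manifolds in low dimensions. arXiv:1712.01131

\bibitem{Ok}Okounkov, A.: Brunn-Minkowski inequality for multiplicities. Invent. Math. \textbf{125}(3), 405-411 (1996)

\bibitem{SS}Stoppa, J., Sz\'ekelyhidi, G.: Relative K-stability of extremal metrics. J. Eur. Math. Soc. \textbf{13}(4), 899-909 (2011)

\bibitem{Sz}Sz\'ekelyhidi, G.: Extremal metrics and K-stability. Bull. Lond. Math. Soc. \textbf{39}(1), 76-84 (2007)

\bibitem{Wang}Wang, Y.: On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations. Math. Res. Lett. \textbf{19}(4), 939-946 (2012)

\bibitem{YaoT}Yao, Y.: Mabuchi solitons and relative Ding stability of toric Fano varieties. arXiv:1701.04016

\bibitem{Yao}Yao, Y.: Relative Ding stability and an obstruction to the existence of Mabuchi solitons. arXiv:1908.09518

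\bibitem{Zh}Zhuang, Z.: Equivariant K-stability and optimal destabilization. Invent. Math. \textbf{226}, 195-223 (2021)
\end{thebibliography}
\end{document}
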